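\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conditions}[thm]{Conditions}
\numberwithin{equation}{section}

\newcommand{\gp}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\title{A Criterion for Finite Rogers-Ramanujan Type Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sills finitized the identities in Slater's list by the method of
$q$-difference equations, conjecturing and then proving the bosonic side of
each one separately. We determine exactly when a solution of a first order
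nonhomogeneous $q$-difference equation has a bosonic form, up to a
polynomial factor. For $q$-hypergeometric series in lowest terms, no such
factor is needed. The admissible equations fall into three explicit families,
and their bosonic forms are constructed without guessing. The criterion
accounts for the success of the method on Slater's list. It also shows that
the method fails for classical identities of Euler, Jacobi and Sylvester.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection{The problem of bosonic forms}
Andrews' method of $q$-difference equations~\cite[Chapter 9]{qs} replaces the
series side of a Rogers-Ramanujan type identity by a power series
$f(t)=\sum_n P_nt^n$. The $P_n$ converge to the original series, and
\begin{equation}\label{eq}
 f(t)=R(t)+Y(t)f(qt),\qquad R,Y\in\C(t),\quad Y(0)=0.
\end{equation}
Sills~\cite[Theorem 2.2]{sills} wrote down $f$ for a large class of series.
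This supplies a recurrence and a fermionic form for $P_n$. To finish the
finitization one needs a \emph{bosonic} form, that is, a sum of Gaussian
polynomials or $q$-trinomial coefficients weighted by the terms of a theta
series. Extending work of Santos~\cite{santos}, Sills found such forms
throughout Slater's list~\cite{slater}, by computer experiment followed by a
separate proof for each. He noted that nothing was known to guarantee success,
and suggested that a general theory should exist.

Infinite families of polynomial identities are known from statistical
mechanics; see Berkovich, McCoy and Orrick~\cite{bmo}, Berkovich, McCoy and
Schilling~\cite{bms}, and Warnaar~\cite{sow}. In these the bosonic side comes
with the model. After~\cite{sills}, Mc\,Laughlin and Sills~\cite{ms} applied
the method to three identities with a free parameter. Polynomials of Sills'
kind were also used to shift the linear exponent in Slater's series, by Gu and
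Prodinger~\cite{gup} and by Bowman, Mc\,Laughlin and Wyshinski~\cite{bmw}. We
know of no earlier criterion for the existence of a bosonic form, and no
earlier proof that one can fail to exist.

\subsection{Overview of this work}
In \S1, bosonic sums are written as constant terms of theta functions against
continuous big $q$-Hermite polynomials. Pairing theta functions with
$q$-Hermite polynomials goes back to Rogers~\cite{rogers}; see also Garrett,
Ismail and Stanton~\cite{gis} and Cherednik and Feigin~\cite{cf}. The main new
tool is the divisibility property in Lemma~\ref{div}.

In \S2 we state and prove the criterion. Theorem~\ref{main} treats every
nonrational solution of~\eqref{eq}, up to a polynomial factor.
Theorem~\ref{red} removes that factor for series in lowest terms. The proof of
necessity uses lattices in $q$-difference modules, a standard device.
Slater's list is treated in \S3. In \S4 we show that an unconditional
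guarantee of success is false.

Our bosonic forms may use Gaussian polynomials and the functions $\mathrm T_0$,
$\mathrm T_1$, $\mathrm U$, $\mathrm V$ of~\cite{sills}, in any combination, in
the base determined by~\eqref{eq}. We do not treat the round bracket
$q$-trinomial coefficients, which occur in~\cite[\S3]{sills} only in second
forms of six identities.

\section{Background Material}

Fix $q\in\C$ with $0<|q|<1$, and fix $\log q$ so that all powers $q^r$ are
defined. Write $(x)_n=(x;q)_n$ and $(\sigma f)(t)=f(qt)$. The \emph{orbit} of
$x\in\C^*$ is $xq^{\Z}$. The numbers $\pm q^{k/2}$, $k\in\Z$, are called
\emph{special}. They make up the four orbits of
$S_0=\{1,-1,q^{1/2},-q^{1/2}\}$. Put
\[ D(t)=\prod_{s\in S_0}(1-st)=(1-t^2)(1-qt^2). \]

For nonzero rational functions, write $Y\sim Y'$ if $Y/Y'=r(t)/r(qt)$ for some
rational $r$. Equivalently, $(Y/Y')(0)\in q^{\Z}$ and $Y/Y'$ has as many zeros
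as poles on each orbit.

\subsection{$q$-Binomial and $q$-trinomial coefficients}
The continuous big $q$-Hermite polynomials~\cite[\S14.18]{kls}, and their
coefficients $K_a(n,k)$, are defined by
\begin{equation}\label{egf}
 \sum_{n\ge0}H_n(z;a)\frac{t^n}{(q)_n}=\frac{(at)_\infty}{(tz)_\infty(t/z)_\infty},
 \qquad H_n(z;a)=\sum_kK_a(n,k)z^k .
\end{equation}
They form a basis of the Laurent polynomials invariant under $z\to1/z$, and
$H_n(-z;-a)=(-1)^nH_n(z;a)$. Expanding~\eqref{egf} gives
\[ K_a(n,k)=\sum_{\substack{r+i+j=n\\ i-j=k}}
   \frac{(-a)^rq^{r(r-1)/2}(q)_n}{(q)_r(q)_i(q)_j}, \]
so $K_a(n,k)$ is bounded in $n$ and $k$. Comparison with the formulas of
Andrews and Baxter~\cite{ab}, as recalled in~\cite[\S1.2]{sills}, shows that
\begin{gather*}
 K_0(n,k)=\gp{n}{(n-k)/2}\quad\text{(zero if $n-k$ is odd)},\\
 K_{-\sqrt q}(n,k)=\mathrm T_0(n,k;\sqrt q),\qquad
 K_{-1}(n,k)=\mathrm T_1(n,k;\sqrt q).
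\end{gather*}
The function $\mathrm U$ is a sum of two $\mathrm T_0$'s. The following are
immediate from~\eqref{egf}:
\begin{gather}
 q^{n/2}H_n(q^{1/2}z;-1)=H_n(z;-q^{1/2})-z(1-q^n)H_{n-1}(z;-q^{1/2}),\label{half}\\
 (1+z)H_n(z;-q)=H_n(z;-1)+zq^{n/2}H_n(q^{-1/2}z;-q^{1/2}).\label{V}
\end{gather}
The coefficient of $z^k$ in~\eqref{V} is Sills' $\mathrm V(n+1,k;\sqrt q)$.

\subsection{Bosonic series}
\begin{defn}\label{bos}
A Laurent series $\sum_nP_nt^n$ is \emph{bosonic} if, for all large $n$, $P_n$
is given by a fixed finite linear combination of sums
\[ \lambda^n\sum_{k\in\Z}\xi^kq^{Ak^2}K_a(n+i,k), \]
where $\lambda$ is special, $\xi\in\C^*$, $A$ is a positive rational number,
$i\in\Z$, and $a\in\{0,-1,-q^{1/2}\}$.
\end{defn}

Multiplying $\xi$ by roots of unity allows sums over arithmetic progressions
of $k$, and $\lambda=-1$ allows formulas that depend on the parity of $n$.
By~\eqref{half}, the value $a=-1$ can be dropped from the definition.

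The bosonic series form a $\C[t,t^{-1}]$-module, stable under $t\to\lambda t$
for special $\lambda$. Schur's identity~\cite{schur}
\[ \sum_j(-1)^jq^{j(3j+1)/2}\gp{n}{\lfloor(n-3j)/2\rfloor}=1 \]
shows that $1/(1-t)$ is bosonic. Hence so is every rational function whose
nonzero poles are simple and special.

A \emph{theta function} will mean a holomorphic function
$\Theta(z)=\sum_kw(k)z^{-k}$ on $\C^*$ such that
\begin{equation}\label{theta}
 \Theta(q^pz)=\gamma z^{-m}\Theta(z),\qquad\text{that is,}\qquad
 w(k)=\gamma q^{pk}w(k-m).
\end{equation}
Here $m,p$ are coprime positive integers and $\gamma\in\C^*$. The solutions
of~\eqref{theta} form a space of dimension $m$, spanned by sequences
$w(k)=\xi^kq^{pk^2/2m}$.

Let $\langle W,\psi\rangle$ denote the constant term in $z$ of $W\psi$, taken
coefficientwise in $t$, and put
\[ g_a(t,z)=\sum_{n\ge0}H_n(z;a)t^n. \]
Then the bosonic series are the $\C[t,t^{-1}]$-combinations of $1$ and the
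series $\langle\Theta,g_a\rangle(\lambda t)$, with $a\in\{0,-q^{1/2}\}$ and
$\lambda$ special.

\subsection{Recurrences}
\begin{lem}
For every $a$, the series $g=g_a$ satisfies
\begin{gather}
 (1-tz)(1-t/z)\,g=1+t(qt-a)\,\sigma g,\label{gt}\\
 (1-az)\Big(1-\frac t{qz}\Big)g(t,qz)=z(qz-a)(1-tz)\,g(t,z)+1-qz^2.\label{gz}
\end{gather}
\end{lem}
\begin{proof}
Comparing~\eqref{egf} at $t$ and $qt$ gives
$H_{n+1}=(z+z^{-1}-aq^n)H_n-(1-q^n)H_{n-1}$, which is~\eqref{gt}.

The operator $(1-qtz)(1-t/z)-t(qt-a)\sigma$ is injective on power series in
$t$. By~\eqref{gt}, it sends
\[ \Big(1-\frac t{qz}\Big)g(t,qz),\qquad (1-tz)g(t,z),\qquad 1 \]
to $1-t/z$, $1-qtz$ and $1-(qz+z^{-1}-a)t$ respectively. So the two sides
of~\eqref{gz} have the same image.
\end{proof}

For $a\in\{0,\pm q^{1/2},\pm q\}$, let $G=\varphi_ag_a$, where
$\varphi_a=1-az/q$ if $a=\pm q$, and $\varphi_a=1$ otherwise. Let
$(c,\nu)=(q,2)$ if $a=0$, and $(c,\nu)=(-a,1)$ otherwise. In all five
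cases~\eqref{gz} becomes
\begin{equation}\label{Gz}
 \Big(1-\frac t{qz}\Big)G(t,qz)=cz^\nu(1-tz)\,G(t,z)+(\text{a polynomial in }z).
\end{equation}
Given a solution $\Theta$ of~\eqref{theta}, define
\[ F_j=\langle z^j\Theta,G\rangle,\qquad \mu=m-\nu p,\qquad
   \gamma_1=\gamma c^pq^{\nu p(p-1)/2},\qquad \partial=t(qt-a)\sigma . \]
The $F_j$ are bosonic, by~\eqref{V} and the symmetry $(z,a)\to(-z,-a)$.
Write $(tz)_p=\sum_{i=0}^p(-1)^ie_iz^i$, so that $e_i=q^{i(i-1)/2}\gp pi t^i$.

\begin{lem}
For all $j\in\Z$,
\begin{gather}
 \partial F_j=(1+t^2)F_j-t(F_{j+1}+F_{j-1})-F_j(0),\label{Ft}\\
 \sum_{i=0}^p(-1)^ie_iF_{j-i}\equiv\gamma_1q^{pj}\sum_{i=0}^p(-1)^ie_iF_{j-\mu+i},
 \label{Fz}
\end{gather}
where $\equiv$ means equality up to a polynomial in $t$ of degree less than $p$.
\end{lem}
\begin{proof}
Equation~\eqref{Ft} follows from~\eqref{gt}. Iterating~\eqref{Gz} gives
\[ (tq^{-p}/z)_p\,G(t,q^pz)\equiv c^pq^{\nu p(p-1)/2}z^{\nu p}(tz)_p\,G(t,z). \]
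By~\eqref{theta},
$\langle\Theta,\psi(z)\rangle=\gamma\langle z^{-m}\Theta,\psi(q^pz)\rangle$.
Taking $\psi=z^j(t/z)_pG$ gives~\eqref{Fz}.
\end{proof}

Since $\gcd(\mu,p)=1$, the case $\mu=p$ occurs only for $\mu=p=1$. With
$\beta=q\gamma_1$, relation~\eqref{Fz} then reads
\begin{equation}\label{one}
 (1+\beta q^{j-1}t)F_j=(t+\beta q^{j-1})F_{j-1}+\text{constant}.
\end{equation}
Taking $j=0,1$, we find $F_1+F_{-1}=XF_0+Z$, where $Z$ is a linear combination
of $1/(1+\beta t)$ and $1/(\beta+qt)$, and
\begin{equation}\label{XIII}
 X=\frac{\beta+t}{1+\beta t}+\frac{q+\beta t}{\beta+qt},\qquad
 1+t^2-tX=\frac{D(t)}{(1+\beta t)(1+qt/\beta)}.
\end{equation}

\subsection{Divisibility and poles}
\begin{lem}\label{div}
Let $a\in\{0,-q^{1/2}\}$, and let $\cW$ be the linear span of the functions
$z^j\Theta(q^iz)$, $i,j\in\Z$. Let $\cL$ be the $\C[t]$-span of $1$ and the
$\langle W,g_a\rangle$, $W\in\cW$. Then
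\[ \partial\cL\subseteq\cL\qquad\text{and}\qquad D\cL\subseteq\partial\cL+\C[t]. \]
\end{lem}
\begin{proof}
For $\psi\in\C[t,z,z^{-1}]$, let $\cL[\psi]\subseteq\cL$ be the $\C[t]$-span
of $1$ and the $\langle W,\psi g_a\rangle$. By~\eqref{gt},
\[ \cL[(1-tz)(1-t/z)]=\partial\cL+\C[t], \]
which gives the first inclusion.

Replacing $z$ by $qz$ does not change a constant term, and
$W(z)\mapsto z^\nu W(qz)$ is a bijection of $\cW$. So~\eqref{Gz} gives
$\cL[(1-t/z)\psi(z)]=\cL[(1-tz)\psi(qz)]$. In particular,
\[ \cL[1-t/z]=\cL[1-tz],\qquad \cL[(1-tz)(1-t/z)]=\cL[(1-tz)(1-qtz)]. \]
Now use the identities
\[ 1-t^2=(1-tz)+tz(1-t/z),\qquad 1-qt^2=(1-t/z)+(t/z)(1-qtz). \]
The first gives $(1-t^2)\cL\subseteq\cL[1-tz]$. The second gives
$(1-qt^2)\cL[1-tz]\subseteq\cL[(1-tz)(1-t/z)]$.
\end{proof}

\begin{lem}\label{poles}
\textup{(a)} A bosonic series is meromorphic on $\C$, and its nonzero poles are
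simple and special.

\textup{(b)} If $a\in\{\pm q^{1/2},\pm q\}$, then $F_j$ has no pole on the orbit
of $a$.
\end{lem}
\begin{proof}
(a) The elements of $\cL$ are holomorphic for $|t|<1$, because $K_a$ is
bounded. Iterating Lemma~\ref{div} gives
$(t^2)_{2N}\cL\subseteq\partial^N\cL+\C[t]$. The functions on the right are
holomorphic for $|t|<|q|^{-N}$. So the poles of elements of $\cL$ are simple
and lie among the points $\pm q^{-k/2}$, $k\ge0$.

(b) Fix $W=z^j\varphi_a\Theta$. For $b\in\{0,a\}$, put
\[ f_b=\sum_n\langle W,H_n(z;b)\rangle t^n,\qquad
   I_b=\sum_n\langle W,H_n(z;b)\rangle\frac{t^n}{(q)_n}. \]
Then $f_a=F_j$, and $I_a=(at)_\infty I_0$ by~\eqref{egf}.

Both $(q)_n$ and $1/(q)_n$ are power series in $q^n$ with absolutely summable
coefficients. Hence each of $f_b$, $I_b$ is obtained from the other by an
operator $\sum_{i\ge0}c_i\sigma^i$ with $\sum|c_i|<\infty$. It follows that
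$I_0$ has at most simple poles, at the points $\pm q^{-k/2}$, $k\ge0$. It also
follows that it is enough to prove (b) for $I_a$.

The factor $(at)_\infty$ removes every pole of $I_0$ on the orbit of $a$,
except possibly $t=a/q$ when $a=\pm q$. In that case $W(a/q)=0$. The $n$th
coefficient of $f_0$ is
\[ \frac{W(1)+(-1)^nW(-1)}{2(q)_\infty}+o(1), \]
so neither $f_0$ nor $I_0$ has a pole at $a/q$.
\end{proof}

\section{A Criterion for Finitization}

\subsection{Statement of the results}
Let $f$ be a power series satisfying~\eqref{eq}. Iterating~\eqref{eq} shows
that $f$ is meromorphic on $\C$.

\begin{conditions}\label{cond}\hfil
\begin{enumerate}
\item $Y\sim t(qt-a)/B(t)$, where $a$ is zero or special and $B$ is of one of
the following types:
\begin{align*}
 \text{I.}\quad &B=\prod_{s\in S}(1-st), && S\subseteq S_0;\\
 \text{II.}\quad &B=t^2\prod_{s\in S}\Big(1-\frac1{st}\Big), && S\subseteq S_0;\\
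 \text{III.}\quad &B=\frac{(1-t^2)(1-qt^2)}{(1+\beta t)(1+qt/\beta)}, && \beta\in\C^*.
\end{align*}
\item Equation~\eqref{eq} has a formal solution in $\C((1/t))$.
\item All but finitely many poles of $f$ are simple and lie on orbits on which
$Y$ has more poles than zeros.
\end{enumerate}
\end{conditions}

\begin{thm}\label{main}
Let $f$ be a power series which satisfies~\eqref{eq} and is not rational. Then
some nonzero polynomial multiple of $f$ is bosonic if and only if
Conditions~\ref{cond} hold. In that case
\[ f(t)=r_1(t)f_0(\lambda t)+r_0(t), \]
where $r_0$ and $r_1$ are rational, $\lambda$ is special, and $f_0$ is one of
the bosonic series constructed in Table~\ref{tab}.
\end{thm}

The two variable series used in~\cite{sills}, with the base of the shift
renamed $q$, have the shape
\begin{equation}\label{ser}
 f(t)=\sum_{j\ge0}\tau_j(t),\qquad
 \tau_j(t)=\pi(tq^j)\,\kappa^jq^{\ell j(j-1)/2}\,t^{\ell j}\,
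 \frac{\prod_i(\alpha_it)_{j+l_i}}{\prod_i(s_it)_{j+k_i}}.
\end{equation}
Here $\pi$ is a nonzero polynomial, $\kappa,\alpha_i,s_i\in\C^*$, and
$\ell\ge1$, $l_i\ge0$, $k_i\ge0$ are integers. Such an $f$
satisfies~\eqref{eq} with
\begin{equation}\label{uv}
 R=\tau_0,\qquad Y=v/u,\qquad u=\prod_i(1-s_it),\qquad
 v=\kappa t^\ell\prod_i(1-\alpha_it).
\end{equation}
Its term ratio is $\tau_{j+1}/\tau_j=Y_*(tq^j)$, where
$Y_*=Y\,\sigma\tau_0/\tau_0$. We say that~\eqref{ser} is \emph{in lowest
terms} if no $\alpha_i$ lies on the orbit of any $s_{i'}$.

\begin{thm}\label{red}
Let the series~\eqref{ser} be in lowest terms. If conditions \textup{(1)} and
\textup{(2)} hold, then $f$ itself is bosonic. The converse holds whenever $f$
is not rational. Condition \textup{(2)} is automatic unless
$Y_*(\infty)\in\{1,q,q^2,\dots\}$.
\end{thm}

We record two observations before the proofs. First,
Conditions~\ref{cond}, including the type of $B$, are unchanged when $f$ is
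multiplied by a nonzero rational function or when a rational function is added
to it. They are also unchanged under $t\to\lambda t$ with $\lambda$ special,
because $\lambda^2\in q^{\Z}$.

Second, call $Y$ \emph{resonant} if $Y(\infty)\in q^{\Z}$. If $Y$ is not
resonant, then $1-Y\sigma$ shifts all degrees in $\C((1/t))$ by the same
amount. It is therefore bijective, and (2) holds. Types II and III are
resonant. Type I is not: its value at $\infty$ is $0$ or $\infty$ unless
$S=\{s,s'\}$, and then it is $q/ss'\notin q^{\Z}$.

\subsection{Necessity}
By the first observation, we may assume that $f$ itself is bosonic. Call the
$\C(t)$-span of a module $\cL$ from Lemma~\ref{div}, after a substitution
$t\to\lambda t$ with $\lambda$ special, a \emph{block}. Then $f$ lies in a sum
of finitely many blocks. When considering a single block we take $\lambda=1$.

The space $\cW$ is spanned by the $z^j\Theta(q^iz)$ with $0\le i<p$, and
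\eqref{Fz} applies to each $\Theta(q^iz)$. Consider the terms of~\eqref{Fz}
with the largest and the smallest index.
\begin{itemize}
\item If $\mu>p$, their coefficients are nonzero constants. So $\cL$ is
finitely generated over $\C[t]$.
\item If $\mu<p$, their coefficients are nonzero multiples of $t^p$. So the
$\C[1/t]$-span $\cL'$ of $1/t$ and the $\langle W,g_a\rangle$ is finitely
generated.
\item If $\mu=p$, the block is spanned by $1$ and $F_0$, by~\eqref{one}.
\end{itemize}
Thus every block is finite dimensional over $\C(t)$. It is stable under
$\sigma$, which acts bijectively on each $\sigma$-stable subspace.

\begin{proof}[Proof of condition (1)]
Work modulo $\C(t)$. The class of $f$ spans a $\sigma$-stable line, on which
$\sigma f=f/Y$. By the Jordan--H\"older theorem, this line is isomorphic to a
quotient $M_1/M_2$ of $\sigma$-stable subspaces of a single block. If $y$ spans
$M_1/M_2$ and $\partial y=By$, then $Y\sim t(qt-a)/B$.

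Suppose $\mu>p$. The $\C[t]$-module $(\cL\cap M_1)/(\cL\cap M_2)$ is finitely
generated, torsion free and of rank one. Take $y$ to be a generator. Then $B$
is a polynomial. By~\eqref{Ft}, $(\partial-1)\cL\subseteq t\cL$, so $B(0)=1$.

If $x\in\cL\cap M_1$, then $Dx=\partial x'$ for some $x'\in\cL$, by
Lemma~\ref{div}. Since $\partial$ is bijective on the block and on $M_1$, we
have $x'\in M_1$. Hence $Dy=\partial(ry)=r(qt)By$ for some polynomial $r$. So
$B$ divides $D$, and $B$ is of type I.

Suppose $\mu<p$, and choose $y$ in the same way from $\cL'$. By~\eqref{Ft},
$(t^{-2}\partial-1)\cL'\subseteq t^{-1}\cL'$. So $t^{-2}B$ is a polynomial in
$1/t$ with constant term $1$. The modules $\cL$ and $\cL'$ have the same span
over $\C[t,t^{-1}]$, so $B$ divides $D$ in that ring, as before. Thus $B$ is of
type II.

If $\mu=p$, take $y=F_0$. Then $B$ is of type III, by~\eqref{Ft}
and~\eqref{XIII}.
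\end{proof}

\begin{proof}[Proof of condition (2)]
We may assume that $Y$ is resonant. By the preceding proof, the line spanned by
$f$ is then not a subquotient of any block with $\mu>p$. Hence $f$ lies in the
sum of $\C(t)$ and the blocks with $\mu\le p$.

Let $\cO$ be the ring of rational functions regular at $\infty$. Let $N$ be the
$\cO$-span of $1/t$ and the series $\langle W,g_a\rangle(\lambda t)$ of these
blocks. It is finitely generated; for $\mu=p$, divide~\eqref{one} by $t$.
By~\eqref{Ft},
\[ (q\sigma-1)N\subseteq t^{-1}N. \]

The $\cO$-module $N\cap(\C(t)+\C(t)f)$ has a basis $y_0$, $y_1$ with $y_0$
rational. The last inclusion gives $qy_0(qt)/y_0(t)\to1$ as $t\to\infty$, so
$y_0$ has degree $-1$. It then gives
\[ q\,\sigma y_1=b_1y_1+b_0,\qquad b_1=1+O(t^{-1}),\quad b_0=O(t^{-2}), \]
with $b_0,b_1$ rational. This equation has a solution in $t^{-2}\C[[1/t]]$,
because $q^{1-n}\neq1$ for $n\ge2$.

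Finally, $y_1=r_1f+r_0$ with $r_0,r_1$ rational and $r_1\ne0$. Since $f$ is
not rational, it satisfies only one equation of the form~\eqref{eq}. So this
substitution turns the equation for $y_1$ into~\eqref{eq}, and (2) follows.
\end{proof}

\begin{proof}[Proof of condition (3)]
Let $\Omega$ be a special orbit on which $Y$ has no more poles than zeros. By
Lemma~\ref{poles}(a), it is enough to show that $f$ has finitely many poles on
$\Omega$. We first set aside two kinds of blocks, whose elements all have this
property.

The first kind has $a\in\Omega$. Here Lemma~\ref{poles}(b) applies.

The second kind has $\mu=p$ and $-\beta\in\Omega$, or equivalently
$-1/\beta\in\Omega$. Put $t_j=-q^{1-j}/\beta$. The left side of~\eqref{one} is
regular at $t_j$, since $F_j$ has only simple poles. If $j\ge1$ and
$|t_j|>|\beta|$, then~\eqref{one} shows in turn that $F_{j-1},\dots,F_0$ are
regular at $t_j$. So $F_0$ has finitely many poles on $\Omega$.

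Now let $\cO$ be the principal ideal domain of rational functions with no pole
on $\Omega$. The $\cO$-span of the modules $\cL$ of the remaining blocks is
finitely generated; for $\mu=p$, both coefficients in~\eqref{one} are units. It
is $\sigma$-stable, since $t(qt-a)$ is a unit. Let $N$ be its image modulo the
functions that are regular on $\Omega$.

Each element of $N$ has a set of poles in $\Omega$ which is bounded away from
$0$, and $\sigma$ multiplies that set by $1/q$. The torsion submodule of $N$
consists of the elements with finitely many poles. It is finitely generated and
$\sigma$-stable, so it is zero. Thus $N$ is free.

Suppose that $f$ has infinitely many poles on $\Omega$. Then its part in the
remaining blocks spans a $\sigma$-stable line in $N\otimes\C(t)$. This line
meets $N$ in a module $\cO y$, and $\sigma y=by$ with $b\in\cO$ and $b\sim1/Y$.
Since $b$ has no poles on $\Omega$, the hypothesis on $Y$ shows that it has no
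zeros there. So $y$ and $\sigma y$ have the same nonempty set of poles, which
is impossible.
\end{proof}

\subsection{Sufficiency}
Let $\cS(Y)$ be the space of meromorphic functions $f$ on $\C$ for which
$f-Y\sigma f$ is rational and conditions (2) and (3) hold, taken modulo
$\C(t)$. If $Y\sim Y'$, multiplication by a rational function identifies
$\cS(Y)$ with $\cS(Y')$. We bound the dimension of $\cS(Y)$ from above, and
then construct that many bosonic series in it.

\begin{lem}\label{upper}
Let $Y=v/u$, where $u,v$ are polynomials with $u(0)=1$ and $v(0)=0$. Suppose
that the zeros of $u$ are simple and lie on distinct orbits, none of which
contains a zero of $v$. Put $\rho=\max(\deg u,\deg v)$. Then
$\dim\cS(Y)\le\rho$. If $Y$ is resonant, then $\dim\cS(Y)\le\rho-1$.
\end{lem}
\begin{proof}
We first show that each class contains a power series $f$ for which
$Q=uf-v\sigma f$ is a polynomial. Subtract from $f$ its principal parts at $0$
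and on the orbits that contain no zero of $u$. There are finitely many of
these, by (3).

Next let $u(t_0)=0$, and let $c_k$ be the residue of $f$ at $t_k=t_0q^{-k}$.
For large $k$ the poles are simple and $Q$ is regular at $t_k$, so
\[ u(t_k)c_k=q^{-1}v(t_k)c_{k-1}. \]
As $v(t_k)\ne0$, we can change finitely many principal parts so that this holds
for all $k\ge1$, and so that the only poles on this orbit are simple poles at
points $t_k$ with $k\ge0$. Then $Q$ has no poles.

The operator $u-v\sigma$ is injective on power series, so $Q$ determines $f$.
Hence $\cS(Y)$ is a subquotient of $\C[t]/(u-v\sigma)\C[t]$. This space has
dimension at most $\rho$, since the operator is injective and raises degrees by
at most $\rho$.

If $Y$ is resonant, multiply it by a power of $q$ to make $Y(\infty)=q$. The
coefficient of $t^{n+\rho}$ in $(u-v\sigma)t^n$ is then a nonzero multiple of
$1-q^{n+1}$. So $t^{\rho-1}\notin(u-v\sigma)\C((1/t))$, and (2) confines $Q$ to
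a proper subspace of the quotient.
\end{proof}

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{rc|ccccc|l|l|c}
 & type & $p$ & $\mu$ & $\eta$ & $\varepsilon$ & $\varepsilon'$ & $X$ &
 $B=1+t^2-tX$ & $\dim\cT$\\ \hline
1 & I & 1&4&0&$-$&$+$ & $t$ & $1$ & $2,2,2,2,2$\\
2 & I & 1&3&1&$+$&$-$ & $1+t$ & $1-t$ & $2,2,2,2,1$\\
3 & I & 1&2&0&$+$&$-$ & $2t$ & $1-t^2$ & $2,2,2,1,1$\\
4 & I & 1&2&1&$+$&$\pm$ & $1+t+h(1-t)$ & $(1-t)(1-ht)$ & $2,2,1,2,1$\\
5 & I & 2&3&1&$+$&$-$ & $1+e_1-e_2$ & $(1-t)(1-qt^2)$ & $3,2,2,3,2$\\
6 & I & 3&4&0&$-$&$+$ & $e_1-e_3$ & $(1-qt^2)(1-q^2t^2)$ & $4,3,3,3,3$\\ \hline
7 & II & 1&0&0&$+$&$-$ & $2/t$ & $t^2-1$ & $1,1,1,0,0$\\
8 & II & 1&0&1&$+$&$\pm$ & $1+(h-1+t)/(ht)$ & $(1-t)(1-ht)/h$ & $1,1,0,1,0$\\
9 & II & 2&1&1&$+$&$-$ & $1+(e_1-1)/e_2$ & $(1-t)(1-qt^2)/(qt)$ & $2,1,1,2,1$\\
10 & II & 3&2&0&$-$&$+$ & $(e_2-1)/e_3$ & $(1-qt^2)(1-q^2t^2)/(q^3t^2)$ & $3,2,2,2,2$\\ \hline
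11 & III & 1&1&0&$+$&$+$ & $2(h+t)/(1+ht)$ & $(1-t^2)(1-ht)/(1+ht)$ & $2,2,1,1,1$\\
12 & III & 1&1& & & & see \eqref{XIII} & see \eqref{XIII}; $\beta$ not special & $3,2,2,2,2$
\end{tabular}
\caption{Here $h=\varepsilon'q^{1/2}$, and $h=q^{1/2}$ in row 12. The last
column is for $a=0,\,-h,\,h,\,-q,\,q$, in that order.}\label{tab}
\end{table}

Assume Conditions~\ref{cond}. After a substitution $t\to\lambda t$ and
multiplication of $f$ by a rational function, we may suppose that
$Y=t(qt-a)/B$, with $a\in\{0,\pm q^{1/2},\pm q\}$ and $B$ as in
Table~\ref{tab}. The only exception is type II with $|S|\le1$. There $Y(0)=0$
forces $a=0$ and $|S|=1$. Lemma~\ref{upper} then gives $\cS(Y)=0$, so this
case does not arise.

\medskip\noindent\textbf{The construction.}
Put $m=\mu+\nu p$. In rows 1--11, choose $\gamma$ so that
$\gamma_1=\varepsilon'q^{-p(\mu-\eta)/2}$. Let $\cT$ be the space of solutions
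$\Theta$ of~\eqref{theta} for which $W=\varphi_a\Theta$ satisfies
\begin{equation}\label{refl}
 W(1/z)=\varepsilon z^{-\eta}W(z).
\end{equation}
In row 12, take $\gamma_1=\beta/q$, and let $\cT$ consist of all solutions
of~\eqref{theta}. To each $\Theta\in\cT$ we attach the bosonic series
$f_0=F_{j_0}$, where $j_0=1$ if $\varepsilon=-1$, and $j_0=0$ otherwise.

\medskip\noindent\textbf{The equation for $f_0$.}
In rows 1--11, \eqref{refl} gives $F_{-j-\eta}=\varepsilon F_j$. With
$\Phi_j=\sum_i(-1)^ie_iF_{j-i}$, relation~\eqref{Fz} becomes
\[ \Phi_j\equiv\varepsilon\varepsilon'q^{p(j-(\mu-\eta)/2)}\,\Phi_{\mu-\eta-j}. \]
Take $j=\lceil(\mu-\eta)/2\rceil$. The result is $\Phi_j\equiv h\Phi_{j-1}$ in
rows 4, 8 and 11, and $\Phi_j\equiv0$ in the other rows. Using
$F_{-j-\eta}=\varepsilon F_j$ again, we solve it in the form
\[ F_{j_0+1}+F_{j_0-1}=Xf_0+Z, \]
with $X$ as in the table. For instance, in row 10 we have $F_0=0$ and
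$\Phi_1=(1-e_2)F_1+e_3F_2$. Row 12 was done in~\eqref{XIII}.

In rows 1--6, $Z$ is a polynomial of degree less than $p$. In rows 7--12, $Z$
is rational and $O(1/t)$ at infinity, and its nonzero poles are simple and are
poles of $B$. By~\eqref{Ft},
\begin{equation}\label{feq}
 Bf_0-t(qt-a)\,\sigma f_0=f_0(0)+tZ .
\end{equation}

\medskip\noindent\textbf{The series $f_0$ lies in $\cS(Y)$.}
Rows 1--6 are not resonant. In rows 7--12, $B=t^2+O(t)$ and the right side
of~\eqref{feq} is $O(1)$, so there is a solution in $t^{-2}\C[[1/t]]$. Thus (2)
holds.

By~\eqref{feq}, the poles of $f_0$ lie on the orbits of the zeros of $B$. By
Lemma~\ref{poles}, they are simple and avoid the orbit of $a$. No orbit
contains both a zero and a pole of $B$, so (3) holds.

\medskip\noindent\textbf{The map $\cT\to\cS(Y)$ is injective.}
Suppose $f_0$ is rational. If $t_1$ is a pole of largest modulus, then
$t(qt-a)\sigma f_0$ has a pole at $t_1/q$, where the other terms
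of~\eqref{feq} are regular. So $f_0$ is a polynomial.

If $f_0$ has degree $n\ge0$, then the left side of~\eqref{feq} has degree
$n+p+1$ in rows 1--6, and $n+2$ in rows 7--12. Both exceed the degree of the
right side. Hence $f_0=0$.

The $H_n$ span the symmetric Laurent polynomials, so $f_0=0$ means that
\[ z^{j_0}W(z)+z^{-j_0}W(1/z)=0. \]
In rows 1--11, \eqref{refl} now gives $W=0$. In row 12 we get
$\Theta(1/z)=\pm z^k\Theta(z)$ for some $k$. For $\Theta\ne0$ this is
compatible with~\eqref{theta} only if $\gamma^2\in q^{\Z}$, which would make
$\beta$ special.

\medskip\noindent\textbf{The dimension of $\cT$.}
In row 12, $\dim\cT=m$. For the other rows, define $\chi=\pm1$ by
$a=-\chi q^{1/2}$ or $a=-\chi q$, and put $\chi=1$ if $a=0$. Put
$(\eta_0,\varepsilon_0)=(\eta-1,\chi\varepsilon)$ if $a=\pm q$, and
$(\eta_0,\varepsilon_0)=(\eta,\varepsilon)$ otherwise. Then
\[ \gamma=\varepsilon'\chi^pq^{-p(m-\eta_0)/2}, \]
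and~\eqref{refl} says that $w$ is fixed by
$w(k)\mapsto\varepsilon_0w(-k-\eta_0)$.

For this $\gamma$, that map is an involution of the $m$-dimensional solution
space of~\eqref{theta}, and it permutes the residue classes of $k$ modulo $m$.
Its trace comes from the classes of $-\eta_0/2$ and $(m-\eta_0)/2$, when these
are integers. Therefore
\[ 2\dim\cT=m+\varepsilon_0\,[\eta_0\text{ even}]
   +\varepsilon_0\varepsilon'\chi^p\,[m-\eta_0\text{ even}], \]
where a bracket is $1$ if its statement holds and $0$ otherwise. This gives the
last column of the table.

\medskip\noindent\textbf{Conclusion.}
If $a\ne0$ and $B$ has a zero on the orbit of $a$, cancel that zero against
$qt-a$ by passing to an equivalent $Y$. This lowers the degree of $Y$ by one.
Lemma~\ref{upper} now applies in every case. The last column of the table
equals $\rho$ in rows 1--6, and $\rho-1$ in the resonant rows 7--12. So
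$\cT\to\cS(Y)$ is onto.

Undoing the normalization gives $f=r_1(t)f_0(\lambda t)+r_0(t)$. Clearing the
denominators of $r_0$ and $r_1$ gives a bosonic polynomial multiple of $f$.
This completes the proof of Theorem~\ref{main}.\qed

\subsection{Series in lowest terms}
\begin{proof}[Proof of Theorem~\ref{red}]
The converse assertion is contained in Theorem~\ref{main}.

For the last assertion, note that $y=f/\tau_0$ satisfies $y=1+Y_*\sigma y$. If
$Y_*(\infty)=q^{-N}$ with $N\ge1$, this has a solution in $\C[[1/t]]$, because
$q^{-N-n}\ne1$ for $n\ge0$. The nonresonant case was noted earlier.

Now assume (1) and (2), and let $u,v$ be as in~\eqref{uv}. Since the series is
in lowest terms, (1) forces the $s_i$ to be special and to lie on distinct
orbits. The function $f\prod_i(s_it)_\infty$ is entire, so (3) holds. The
rational function $uf-v\sigma f=u\tau_0$ has only simple special poles, so it
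is bosonic. If $f$ is rational, it is bosonic for the same reason.

Otherwise, consider the ideal of those $r\in\C[t,t^{-1}]$ for which $rf$ is
bosonic. It is nonzero by Theorem~\ref{main}. Let $r$ generate it. Then
$r(qt)\sigma f$ is bosonic, and hence so is $r(qt)uf$. Likewise $rv\sigma f$ is
bosonic, and hence so is $r(t/q)v(t/q)f$. Therefore
\[ r(t)\mid u(t)\,r(qt)\qquad\text{and}\qquad r(t)\mid v(t/q)\,r(t/q). \]

Suppose $r$ has zeros on some orbit. Let $t_1$ and $t_2$ be those of least and
greatest modulus. Then $u(t_1)=0$ and $v(t_2/q)=0$, which is impossible for a
series in lowest terms. So $r$ is a unit, and $f$ is bosonic.
\end{proof}

\subsection{A Detailed Example}
Take row 5 with $a=0$. Then $m=7$, and the weights satisfy
\[ w(k)=-q^{2k-6}w(k-7),\qquad w(-1-k)=w(k). \]
For $r=0,1,2$, the solution supported on $k\equiv r,-1-r\pmod 7$ gives
\[ P_n=\sum_{j\in\Z}(-1)^jq^{7j^2+(2r+1)j}\gp{n}{\lfloor(n-7j-r)/2\rfloor}. \]
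By~\eqref{feq}, $(1-t)(1-qt^2)f_0-qt^2\sigma f_0$ is a polynomial of degree at
most $2$. From $P_0,P_1,P_2$ we find that it is $1-qt^2$, $t$ and $t^2$
respectively. Iterating,
\[ f_0=\sum_{j\ge0}\frac{t^{2j}q^{j^2}}{(t)_{j+1}(qt^2;q^2)_j}\quad(r=0),\qquad
   f_0=\sum_{j\ge0}\frac{t^{2j+r}q^{j^2+rj}}{(t)_{j+1}(qt^2;q^2)_{j+1}}\quad(r=1,2). \]
These are the finite forms (3.61), (3.60) and (3.59) of~\cite{sills}.

\subsection{Another Example}
Take row 12 with $a=-q$. Then $w(k)=\beta q^{k-2}w(k-2)$, and we choose
$w(0)=1$, $w(1)=0$. Clear the denominators in~\eqref{feq} and divide by $1+t$,
using Lemma~\ref{poles}(b). This shows that
\[ (1-t)(1-qt^2)f_0-qt(1+\beta t)(1+qt/\beta)\,\sigma f_0 \]
is a polynomial of degree at most $1$. Since $P_0=1$ and $P_1=1+q+\beta$, it is
$1+\beta t$. Hence
\[ \sum_{j\ge0}\frac{t^jq^{j(j+1)/2}(-\beta t)_{j+1}(-qt/\beta)_j}
   {(t)_{j+1}(qt^2;q^2)_{j+1}}
  =\sum_{n\ge0}t^n\sum_{j\in\Z}\beta^jq^{j(j-1)}\,\mathrm V(n+1,2j;\sqrt q). \]
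Finite identities with a free parameter of this kind were found by
Mc\,Laughlin and Sills~\cite{ms}. Theorem~\ref{main} shows that, up to
equivalence, the parameter $\beta$ of type III is the only continuous parameter
that $Y$ can carry.

\section{The Identities in Slater's List}
We use the numbering of~\cite{sills}. After common factors are cancelled, each
series finitized in~\cite[\S3]{sills} has the form~\eqref{ser} in lowest terms.
In some cases one must first split off an initial term $1/(1-t)$ and a power of
$t$. For 68 and 72 we use the series underlying (3.68) and (3.72), as the
appendix of~\cite{sills} has misprints there.

Condition (1) is read off from the summand. For example, number 117 has summand
$q^{j^2}/\big((q;q^2)_j(q^4;q^4)_j\big)$. In the base $Q=q^2$,
\[ Y=\frac{qt}{(1-qt)(1-t)(1+Qt)}\sim\frac{t(Qt+Q^{1/2})}{(1-t^2)(1-Qt^2)}, \]
which is of type I with $a=-Q^{1/2}$ and $S=S_0$. The full classification
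follows. A series that fits more than one entry is listed once.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|p{4.8cm}|p{6.6cm}}
type & $a=0$ (Gaussian) & $a\ne0$ (trinomial)\\ \hline
I, $|S|=1$ & 14, 18 & 8, 12, 13, 34, 36\\
I, $|S|=2$ & 38, 39 & 2, 3, 25, 28, 29, 50, 120, 122\\
I, $|S|=3$ & 31--33, 59--61 & 16, 17, 20, 21, 43, 45, 79, 94, 96, 99\\
I, $|S|=4$ & & 80--82, 117--119\\ \hline
II & 5, 15, 19, 44, 46, 52, 95, 100 & 4\\ \hline
III & 6, 22, 26, 27, 40--42, 49, 53--56, 58, 90--93, 124, 125 &
10, 11, 35, 37, 68--72, 75--77, 103, 104, 105-a, 107, 109-a, 110, 114--116,
121, 123, 128, 130
\end{tabular}
\end{center}

For each entry of type II or III, $Y_*(\infty)$ is a negative power of the
base, so condition (2) holds. Thus Theorem~\ref{red} guarantees a bosonic form
for every entry. The other numbers in Slater's list are reduced to these
in~\cite{sills}, apart from 1, 24 and 30, to which the method does not apply.

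Condition (1) does not depend on $\pi$, $l_i$ or $k_i$. It is also unchanged
when $\kappa$, $\alpha_i$ or $s_i$ is multiplied by an integer power of the
base. So every such variant of a type I entry has a bosonic form. A nonrational
variant of a type II or III entry has one exactly when (2) holds.

\section{Identities for Which the Method Fails}
Consider the classical series-product identities of Jacobi, Sylvester and Euler
(see~\cite[Chapters 2 and 9]{top}):
\begin{gather*}
 \sum_{j\ge0}\frac{q^{j^2}}{(q)_j^2}=\frac1{(q)_\infty},\qquad
 \sum_{j\ge0}\frac{(1+q^{2j+1})(-q)_j\,q^{j(3j+1)/2}}{(q)_j}=(-q)_\infty,\\
 \sum_{j\ge0}\frac{(-1)^jq^{j(j+1)/2}}{(q)_j}=(q)_\infty .
\end{gather*}
Their two variable generalizations are, respectively,
\begin{gather*}
 f_1=\sum_{j\ge0}\frac{t^{2j}q^{j^2}}{(t)_{j+1}(qt)_j},\qquad
 f_2=\sum_{j\ge0}\frac{(1+t^2q^{2j+1})(-qt)_j\,t^{3j}q^{j(3j+1)/2}}{(t)_{j+1}},\\
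 f_3=\sum_{j\ge0}\frac{(-t)^jq^{j(j+1)/2}}{(t)_{j+1}} .
\end{gather*}

\begin{thm}
No nonzero polynomial multiple of $f_1$, $f_2$ or $f_3$ is bosonic. For $f_1$
this remains true if each sum in Definition~\ref{bos} is allowed its own base
$q^r$ with $r>0$, any $\lambda\in\C^*$, and any first argument $Nn+i$ with
$N\ge1$.
\end{thm}
\begin{proof}
The three series satisfy~\eqref{eq} with
\[ Y_1=\frac{qt^2}{(1-t)(1-qt)},\qquad Y_2=\frac{q^2t^3(1+qt)}{1-t},\qquad
   Y_3=\frac{-qt}{1-t}. \]
In each case the only pole of $R$ is $t=1$. Each series has a pole at $t=1$,
because the corresponding product is nonzero. By~\eqref{eq}, it has a pole at
every $q^{-n}$, $n\ge0$, and so is not rational.

The poles of $f_1$ at $q^{-n}$, $n\ge1$, are double. By Lemma~\ref{poles}(a),
in any base, a bosonic series has only simple nonzero poles. Rescaling $t$ and
extracting the coefficients in an arithmetic progression both preserve this
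property. This proves both claims about $f_1$.

The function $Y_2$ has a triple zero at $0$, which excludes types I and III. It
has a pole at $\infty$, which excludes type II. So condition (1) fails for
$f_2$.

The function $Y_3$ is of type II, with $a=0$ and $S=\{1\}$, and $f_3$ satisfies
(3). But $\cS(Y_3)=0$ by Lemma~\ref{upper}, so condition (2) fails for $f_3$.
\end{proof}

\end{document}
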